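\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newcommand\J{\mathbb J}
\newcommand\Z{\mathbb Z}
\newcommand\cO{\mathcal O}
\newcommand\cA{\mathcal A}
\newcommand\cG{\mathcal G}
\newcommand\cS{\mathcal S}
\newcommand\cF{\mathcal F}
\newcommand\cZ{\mathcal Z}
\newcommand\tW{\tilde W}
\newcommand\fa{\mathfrak a}
\newcommand\fg{\mathfrak g}
\newcommand\ld{\lambda}
\newcommand\vp{\varpi}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\sm{\mathrm{sm}}
\newcommand\pa{\mathrm{par}}
\newcommand\Gr{\mathrm{Gr}}
\newcommand\IC{\mathrm{IC}}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Lie}{Lie}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{Parahoric $\J$-strata of Basic Affine Deligne-Lusztig Varieties at Arbitrary Level}
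\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the $\J$-strata with parahoric stabilizers in basic affine Deligne-Lusztig varieties, for every unramified group, every cocharacter and every parahoric level.
The classification is in terms of small galleries, which also determine the dimensions and the top-dimensional components of the strata.
This extends a theorem of Shimada for minuscule cocharacters at hyperspecial level.
In that case we prove, uniformly in the root system, his expectation that the map $\flat$ from small cocharacters to weights is bijective.
For an arbitrary cocharacter at hyperspecial level, we show that the strata, counted with explicit multiplicities, are enumerated by a truncated character of the dual group.
\end{abstract}

\section{Introduction}

By Rapoport-Zink uniformization \cite{RZ}, the basic locus in the reduction of a Shimura variety is governed by a basic affine Deligne-Lusztig variety and by the action of a $p$-adic group $\J$ on it.
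Chen and Viehmann \cite{CV} proposed to cut such a variety into pieces by recording the relative position of a point to every element of $\J$.
The resulting $\J$-stratification recovers the semi-module stratification, and the Bruhat-Tits stratification in the cases of Coxeter type \cite{CV,Go,Sh2}.
In general, even its index set is unknown.
This paper determines the strata with parahoric stabilizer.

Fix a non-archimedean local field $F$ with residue field $\mathbb F_q$ and uniformizer $\vp$.
We write $L$ for its completed maximal unramified extension, $\cO\subset L$ for the ring of integers, $k$ for the residue field of $L$ and $\sigma$ for the Frobenius.
Let $G\supset B\supset T$ be a connected reductive group over $\cO_F$ with a Borel subgroup and a maximal torus.
Let $I\subset K=G(\cO)$ be the standard Iwahori subgroup, $\tW=W_a\rtimes\Omega$ the Iwahori-Weyl group and $\Pi$ the set of simple affine roots (cf.\ \S\ref{notation}).
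Every basic $\sigma$-conjugacy class contains a lift of some $\tau\in\Omega$.
We fix $\tau$ and set
$$\theta=\mathrm{Ad}(\tau)\circ\sigma,\qquad \J=G(L)^\theta .$$

Let $P_J$ be the standard parahoric subgroup attached to a $\sigma$-stable subset $J\subset\Pi$, and let $D\subset W_a\tau$ be a finite union of $W_J$-double cosets.
We study
$$X_D=\{gP_J\in G(L)/P_J\mid g^{-1}\tau\sigma(g)\in IDI\}.$$
This covers the varieties $X_w(\tau)$ in the affine flag variety, the varieties $X_\mu(\tau)$ and $X_{\le\mu}(\tau)$ in the affine Grassmannian, and the unions $X(\mu,\tau)_J$ over admissible sets.
Following Shimada \cite{Sh1,Sh2}, we put $gP_J$ and $hP_J$ in the same {\it $\J$-stratum} if $Ij^{-1}gP_J=Ij^{-1}hP_J$ for all $j\in\J$.
These are the fine strata of \cite{Sh2}.
A stratum is called {\it (standard) parahoric} if its stabilizer is a (standard) parahoric subgroup of $\J$.
We write $\cS^{\pa}(X_D)$ for the set of non-empty parahoric strata of $X_D$.

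The main theorem of \cite{Sh1} parametrizes $\J\backslash\cS^{\pa}(X_\mu(\tau))$ by Nie's small cocharacters \cite{Nie21,Nie22}.
It assumes that the level is hyperspecial, that $\mu$ is minuscule and that the root system is irreducible; some reducible root systems are allowed by \cite[Remark 4.8]{Sh1}.
The extension to other levels is proposed in the introduction of \cite{Sh1}.
The sequel \cite{Sh2} compares the $\J$-stratification with the weak Bruhat-Tits stratification at every level, in the fully Hodge-Newton decomposable cases.
Our first theorem removes all three assumptions.

For each $w\in D$ fix a reduced expression $w=s_1\cdots s_l\tau$.
A {\it $w$-gallery} with source $x_0$ is a sequence $\gamma=(x_0,\ldots,x_l)$ in $W_a$ such that $x_l=\theta(x_0)$ and, for $1\le i\le l$,
$$x_i=x_{i-1}s_i\qquad\text{or}\qquad x_i=x_{i-1}>x_{i-1}s_i .$$
Set $d(\gamma)=\sharp\{i\mid x_is_i<x_i\}$.
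We call $\gamma$ {\it small} if every $\theta$-orbit in $\Pi$ contains a root $a$ such that $s_ay>y$ for some $y\in\{x_0\}\cup\{x_i,x_is_i\mid 1\le i\le l\}$.
Let $\cG_D(x)$ be the disjoint union, over $w\in D$, of the sets of small $w$-galleries with source $x$.

\begin{theo}[cf.\ \S\ref{proof A}]
\label{thm A}
Let $x$ run through the elements of $W_a$ that are maximal in $xW_J$.
\begin{enumerate}[(1)]
\item The set $X_D\cap IxP_J/P_J$ contains a standard parahoric $\J$-stratum $S_x$ if and only if $\cG_D(x)\neq\emptyset$.
In that case $S_x$ is unique and open in this set, and we obtain a bijection
$$\{x\mid \cG_D(x)\ne\emptyset\}\xrightarrow{\sim}\J\backslash\cS^{\pa}(X_D),\qquad x\mapsto \J S_x .$$
\item We have $\dim S_x=\max\{d(\gamma)\mid\gamma\in\cG_D(x)\}-\ell(w_J)$, where $w_J$ is the longest element of $W_J$.
The top-dimensional irreducible components of $S_x$ correspond bijectively to the galleries attaining the maximum.
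\item The stabilizer of $S_x$ is $P_{\Pi(x)}\cap\J$, where $\Pi(x)$ is the largest $\theta$-stable subset of $\{a\in\Pi\mid s_ax<x\}$.
\item A small $w$-gallery is determined by the set $\{i\mid x_is_i<x_i\}$.
\end{enumerate}
\end{theo}

The gallery in (4) is computed by a terminating iteration (Theorem \ref{least}).
Thus the classification is finite, and it depends on neither $F$ nor $q$.

In the minuscule case the answer has a closed form.
Let $\mu$ be dominant and minuscule, and take $\tau\in\Omega\cap\vp^\mu W_0$, where $W_0$ is the finite Weyl group.
A cocharacter $\ld$ with $\tau\sigma(\ld)-\ld\in W_0\mu$ is {\it small} if every $\theta$-orbit in $\Pi$ contains a root $a$ with $a(\ld)\ge0$.
Let $\cA^{\sm}_{\mu,\tau}$ be the set of such $\ld$.
In \cite[Proposition 3.9]{Sh1}, Shimada defines a map
$$\flat\colon\Omega^\theta\backslash\cA^{\sm}_{\mu,\tau}\to\{\nu\in W_0\mu\mid\nu^\diamond\le\nu_\tau\},\qquad \ld\mapsto\ld^\flat=\epsilon_\ld^{-1}(\tau\sigma(\ld)-\ld).$$
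Here $\nu^\diamond$ is the $\sigma$-average, $\nu_\tau$ is the Newton point, and $\epsilon_\ld\in W_0$ is recalled in \S\ref{notation}.
He expects $\flat$ to be bijective.
For irreducible root systems, he shows by a case-by-case count, partly done by computer, that the two sides have the same size.
He proves bijectivity in the split types $A_n$ and $C_n$ \cite[Theorem 5.1]{Sh1}, using \cite{GMO} and the bijectivity of the sweep map \cite{TW}.
The superbasic case goes back to \cite{HV}.

\begin{theo}[cf.\ \S\ref{flat} and \S\ref{minuscule}]
\label{thm B}
The map $\flat$ is bijective for every $G$ and every minuscule $\mu$.
The preimage of $\nu$ is represented by the eventual value $\ld$ of the sequence
$$\ld_0=0,\qquad \tau\sigma(\ld_{n+1})=\ld_n+\epsilon_{\ld_n}\nu .$$
Consequently $\J\backslash\cS^{\pa}(X_\mu(\tau))\cong\{\nu\in W_0\mu\mid\nu^\diamond\le\nu_\tau\}$.
The stratum attached to $\nu$ is open and dense in $X_\mu(\tau)\cap I\vp^\ld K/K$, and it is irreducible of dimension $\la\rho,\mu+\nu\ra$.
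\end{theo}

Now let $\mu$ be any dominant cocharacter with $\vp^\mu\in W_a\tau$, and let $V_\mu$ be the irreducible representation of the dual group with highest weight $\mu$.
Theorem \ref{thm B} suggests that the parahoric strata of $X_{\le\mu}(\tau)$ are counted by the weights $\nu$ of $V_\mu$ with $\nu^\diamond\le\nu_\tau$.
This is false in general, but it becomes true if the strata are counted with multiplicities.
In \S\ref{numerical} we attach to each $\ld$ in the coroot lattice $\Z\Phi^\vee$ a polynomial $p_{\mu,\ld}\in\Z_{\ge0}[t]$.
Up to a power of $t$, it is the Poincar\'e polynomial of an explicit subvariety of the affine Grassmannian with coefficients in $\IC_\mu$.

\begin{theo}[cf.\ \S\ref{numerical}]
\label{thm C}
We have $p_{\mu,\ld}\ne0$ if and only if $X_{\le\mu}(\tau)\cap I\vp^\ld K/K$ contains a standard parahoric $\J$-stratum.
Moreover,
$$\sum_{\ld\in\Z\Phi^\vee}p_{\mu,\ld}(t)=\sum_{\nu^\diamond\le\nu_\tau}\dim V_\mu(\nu)\,t^{\la\rho,\mu+\nu\ra}.$$
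In particular, $\sharp\bigl(\J\backslash\cS^{\pa}(X_{\le\mu}(\tau))\bigr)\le\sum_{\nu^\diamond\le\nu_\tau}\dim V_\mu(\nu)$.
Equality holds if $\mu$ is minuscule, and it fails if $\dim V_\mu(\tau(0))>1$.
\end{theo}

The proofs have two main ingredients.
The first is that small galleries are the least fixed points of maps $W_a\to W_a$ that preserve the left weak order.
The idea of inverting a sweep map through the fixed points of a piecewise isometry of a Weyl chamber is due to McCammond, Thomas and Williams \cite{MTW}, and Proposition \ref{existence} is an analogue of their type $A$ criterion.
Monotonicity is what produces a fixed alcove and singles out the small one.

The second is that the variety attached to a small gallery is irreducible (Theorem \ref{irreducible}).
For small cocharacters this is due to Nie; see \cite[Proposition 3.4]{Sh1}.
Decompositions by folded galleries and their study through the Lang map are standard \cite{De,GL,DM,Du,GHKR,MST}.
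Our contribution is to compute the monodromy of the Lang cover for every $q$.
The argument is modelled on the use of a smooth compactification to prove the irreducibility of classical Deligne-Lusztig varieties (cf.\ \cite{BR}).
We do not treat ramified groups or non-parahoric strata.

After fixing notation in \S\ref{preliminaries}, we study small galleries and $\flat$ in \S\ref{galleries}.
Irreducibility is proved in \S\ref{irreducibility} and applied to the $\J$-stratification in \S\ref{stratification}.
Theorem \ref{thm C} is proved in \S\ref{numerical}.

\section{Preliminaries}
\label{preliminaries}
We replace all varieties by their perfections (cf.\ \cite{Zhu,BS}) and identify them with their $k$-points.
By a smooth variety we mean the perfection of one.

\subsection{Notation}
\label{notation}
Let $\Phi$ be the set of roots, $\Delta$ the set of simple roots, $\rho$ the half sum of the positive roots and $w_0$ the longest element of $W_0$.
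We write $\nu\le\nu'$ if $\nu'-\nu$ is a non-negative real combination of positive coroots.
An element $\vp^\ld u\in\tW$ acts by $z\mapsto uz+\ld$ on $X_*(T)$ and on $V=X_*(T_{\mathrm{ad}})_{\mathbb R}$.
We give $V$ an inner product invariant under $W_0$ and $\sigma$.

An affine root $a=(\alpha,n)\in\Phi\times\Z$ is the function $z\mapsto n-\la\alpha,z\ra$ on $V$.
It is {\it positive} if it is positive on the alcove $\fa=\{z\mid 0<\la\alpha,z\ra<1\text{ for all }\alpha>0\}$.
Let $\Pi$ be the set of simple affine roots, and let $\Pi_0=\{(-\alpha,0)\mid\alpha\in\Delta\}$.
For $a\in\Pi$, we have $s_ax<x$ if and only if $a$ is negative on $x\fa$.
Let $e\in\fa$ be the point at which each $a\in\Pi$ takes the value $1/h$, where $h$ is the Coxeter number of the component of $a$.

For $a=(\alpha,n)$ and $c\in k$, set $u_a(c)=U_\alpha(\vp^n[c])$, where $U_\alpha$ parametrizes the root subgroup and $[c]$ is the Teichm\"uller lift.
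We also embed $T(k)$ in $T(\cO)$ by Teichm\"uller lifts.
The group $I$ is topologically generated by $T(\cO)$ and the $u_a(c)$ with $a$ positive.
We define $\inv(g,h)\in\tW$ by $g^{-1}h\in I\inv(g,h)I$, and we write $*$ for the Demazure product.

A subset $J\subset\Pi$ is {\it spherical} if $W_J$ is finite.
In this case, $\fa_J$ denotes the relatively open face of $\fa$ of type $J$, and $x^J$ denotes the minimal element of $xW_J$.
For $\ld\in X_*(T)$, let $\epsilon_\ld\in W_0$ be the element such that $\epsilon_\ld^{-1}(\ld-e)$ is dominant; this agrees with \cite[Lemma 3.8]{Sh1}.
An element $x$ is minimal in $xW_0$ if and only if $x^{-1}e$ is dominant.
Hence the minimal element of $\vp^\ld W_0$ is $m_\ld=\vp^\ld\epsilon_\ld w_0$.

\subsection{The Group $\J$}
\label{group J}
The automorphism $\theta$ preserves $I$ and $\Pi$.
It acts on $V$ by $\tau\sigma$, with finite order, and it fixes $e$.
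By an {\it orbit} we mean a $\theta$-orbit $O\subset\Pi$.
If all roots of $O$ are negative at a common point, then $O$ contains no component of $\Pi$, so it is spherical.
A spherical orbit has type $A_1^d$ or $A_2^d$, and $W_O^\theta=\{1,w_O\}$.
We have
$$\J=\bigsqcup_{u\in\tW^\theta}I^\theta uI^\theta,\qquad \tW^\theta=W_a^\theta\rtimes\Omega^\theta .$$
Every $u\in W_a^\theta$ is a product $w_{O_1}\cdots w_{O_m}$, with the $O_i$ spherical orbits, in which the lengths add \cite[\S1]{St}.

We will use the gate property \cite[Proposition 5.34]{AB}.
Let $O$ be spherical and $g\in G(L)$, and let $y$ be the minimal element of $W_O\inv(1,g)$.
There is a unique $p_O(g)\in P_O/I$ with $\inv(p_O(g),g)=y$, and
\begin{equation}\label{gate}
\inv(p,g)=\inv(p,p_O(g))\,y\qquad\text{for all }p\in P_O .
\end{equation}

\section{Small Galleries}
\label{galleries}

\subsection{Least Fixed Points}
A {\it type} is a sequence $(J_1,\ldots,J_l)$ of spherical subsets of $\Pi$, with $l\ge1$.
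A {\it gallery} of this type is a sequence $\gamma=(x_0,\ldots,x_l)$ in $W_a$ with $x_i\in x_{i-1}W_{J_i}$.
Its {\it faces} are $F_i=x_i\fa_{J_i}$ for $1\le i\le l$.
Its {\it label} $v=(v_1,\ldots,v_l)\in\prod_iW_{J_i}$ is defined by
$$x_i=x_{i-1}^{J_i}v_i ,$$
and we set $d(\gamma)=d(v)=\sum_i\ell(v_i)$.
We call $\gamma$ {\it closed} if $x_l=\theta(x_0)$.
We call it {\it small} if it is closed and every orbit contains a root that is non-negative on some face of $\gamma$.

A $w$-gallery is a closed gallery whose type consists of singletons; for $w=\tau$ we use the type $(\emptyset)$.
The two definitions of smallness and of $d(\gamma)$ then agree.

A gallery is determined by its source $x_0$ and its label $v$, and both can be prescribed freely.
So we can define
$$\Psi_v\colon W_a\to W_a,\qquad x_0\mapsto\theta^{-1}(x_l).$$
The fixed points of $\Psi_v$ are the sources of the closed galleries with label $v$.
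We write $y\preceq x$ if $\ell(x)=\ell(xy^{-1})+\ell(y)$.

\begin{lemm}
\label{monotone}
Let $J$ be spherical and $y\preceq x$.
Then $y^Jv\preceq x^Jv$ for all $v\in W_J$.
Moreover, $x^J(y^J)^{-1}$ is either equal to $xy^{-1}$ or strictly shorter.
\end{lemm}
\begin{proof}
If $s$ is a simple reflection and $sy>y$, then by Deodhar's lemma either $(sy)^J=y^J$ or $(sy)^J=sy^J>y^J$.
Apply this along a reduced word for $xy^{-1}$.
We find that $y^J\preceq x^J$ and that $x^J(y^J)^{-1}$ is the product of a subword.
Finally, right multiplication by $v$ adds $\ell(v)$ to the lengths of both $x^J$ and $y^J$.
\end{proof}

\begin{theo}
\label{least}
The sequence $\Psi_v^n(1)$ is increasing for $\preceq$.
It is eventually constant if and only if there is a closed gallery with label $v$.
In that case there is exactly one small gallery with label $v$, and its source is the eventual value of the sequence.
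\end{theo}
\begin{proof}
By Lemma \ref{monotone}, $\Psi_v$ preserves $\preceq$.
Since $1$ is the least element, the sequence increases and is bounded above by every fixed point.
This proves the first two assertions, and shows that the eventual value $y_0$ is the least fixed point.
Let $(y_i)$ be the corresponding gallery.

Suppose that $(y_i)$ is not small.
Then the roots of some orbit $O$ are negative on all its faces.
Hence $O$ is spherical, and $\ell(w_Oy)=\ell(y)-\ell(w_O)$ for all $y\in y_iW_{J_i}$ and all $i$.
It follows that $(w_Oy_i)$ is a closed gallery with label $v$.
This contradicts the minimality of $y_0$.

Now let $(x_i)$ be another closed gallery with label $v$, and set $u_i=x_iy_i^{-1}$.
By Lemma \ref{monotone}, either $u_i=u_{i-1}$ or $\ell(u_i)<\ell(u_{i-1})$.
Since $u_l=\theta(u_0)$, all the $u_i$ are equal to one element $u\in W_a^\theta\setminus\{1\}$.
Choose an orbit $O$ with $s_au<u$ for all $a\in O$.
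By the lemma again, every $x\in x_iW_{J_i}$ has the form $uy$ with $\ell(x)=\ell(u)+\ell(y)$.
So each $a\in O$ is negative on all the alcoves around $F_i$, and hence on $F_i$.
Thus $(x_i)$ is not small.
\end{proof}

\subsection{The Weight of a Label}
\label{weight}
In this subsection we assume that $J_1=\Pi_0$, $J_l=\theta\Pi_0$ and $v_l=1$.
We call such labels {\it special}.
Then $\Psi_v$ takes its values in $\{m_\ld\mid\ld\in\Z\Phi^\vee\}$.

Let $r_i\colon V\to V$ send $z$ to the unique point of $W_{J_i}z$ at which all roots of $J_i$ are non-negative.
Set
$$\varphi=\tau^{-1}\circ v_l^{-1}r_l\circ\cdots\circ v_1^{-1}r_1\colon V\to V .$$
Since $r_i(x^{-1}e)=(x^{J_i})^{-1}e$, we have
\begin{equation}\label{phi}
\varphi(x_0^{-1}e)=\tau^{-1}x_l^{-1}e=\sigma\bigl(\Psi_v(x_0)^{-1}e\bigr).
\end{equation}
The map $\varphi$ is $1$-Lipschitz and takes its values in the closed dominant chamber $C$.
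At each point it agrees with an element of the finite set $E=\tau^{-1}W_{J_l}\cdots W_{J_1}$.

For $\Sigma\subset\Delta$, let $C_\Sigma=\{z\in C\mid\la\alpha,z\ra>c\text{ for all }\alpha\in\Sigma\}$, where $c$ is large in terms of $E$.
Suppose that $y\in E$ maps a point of $C_\Sigma$ into $C$.
Then the linear part of $y$ keeps positive every positive root whose support meets $\Sigma$, so it lies in the Weyl group of $\Delta\setminus\Sigma$.

In particular, the continuous function $\varphi(z)-z$ takes finitely many values on $C_\Delta$, and so it is constant there.
Hence $\varphi$ agrees on $C_\Delta$ with a unique translation $\vp^\xi\in\tau^{-1}W_a$.
We define the {\it weight} of $v$ by $\wt(v)=-w_0\xi$.
By \eqref{phi},
\begin{equation}\label{deep}
x_l\tau=x_0\vp^{w_0\wt(v)}\qquad\text{if }x_0^{-1}e\in C_\Delta .
\end{equation}
Let $\omega_\Sigma$ be the sum of the fundamental weights indexed by $\Sigma$.
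The same argument, applied on the convex set $C_\Sigma\supset C_\Delta$, gives
\begin{equation}\label{drift}
\la\omega_\Sigma,\varphi(z)-z\ra=\la\omega_\Sigma,\xi\ra\qquad\text{for }z\in C_\Sigma .
\end{equation}

\begin{prop}
\label{existence}
A special label $v$ is the label of a small gallery if and only if $\wt(v)^\diamond\le\nu_\tau$.
\end{prop}
\begin{proof}
Since $\nu_\tau$ is central and $\vp^{\wt(v)}\in W_a\tau$, the inequality means that $\xi^\diamond\le0$ in $V$.

Suppose that $\Psi_v(x)=x$.
Then $z=x^{-1}e$ satisfies $\varphi(z)=\sigma z$.
Let $\zeta$ be regular dominant and $t\gg0$.
The Lipschitz property gives $|z+t\zeta+\xi-\sigma z|\le t|\zeta|$, whence $(z+\xi-\sigma z,\zeta)\le0$.
Thus $\xi\le\sigma z-z$, and averaging over $\sigma$ gives $\xi^\diamond\le0$.

Conversely, suppose that $\xi^\diamond\le0$.
Set $z_n=\Psi_v^n(1)^{-1}e\in C$, so that $\sigma z_{n+1}=\varphi(z_n)$.
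By Theorem \ref{least}, the set of walls separating $e$ from $z_n$ grows with $n$.
Hence for each $\alpha\in\Delta$, the sequence $\la\alpha,z_n\ra$ is bounded or tends to infinity.
Let $\Sigma$ be the set of $\alpha$ of the second kind.

Passing to the dominant $W_0$-conjugate is $1$-Lipschitz.
So for $z\in C$, the distance $|\varphi(z)-z|$ is bounded by the norms of the translation parts of the elements of $E$.
It follows that $\Sigma$ is $\sigma$-stable.
For large $n$ we have $z_n\in C_\Sigma$, and \eqref{drift} gives
$$\la\omega_\Sigma,z_{n+1}-z_n\ra=\la\omega_\Sigma,\xi^\diamond\ra\le0 .$$
If $\Sigma$ were non-empty, then $\la\omega_\Sigma,z_n\ra$ would tend to infinity.
So $\Sigma=\emptyset$.
The sequence $\Psi_v^n(1)$ is therefore bounded, hence eventually constant, and Theorem \ref{least} applies.
\end{proof}

\subsection{The Map $\flat$}
\label{flat}
We now prove the first two assertions of Theorem \ref{thm B}.
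Let $\mu$ be minuscule with $\tau(0)=\mu$, and consider the type $(\Pi_0,\theta\Pi_0)$.
For $\nu\in W_0\mu$, let $v_\nu$ be the shortest element of $W_0$ with $v_\nu\mu=w_0\nu$.
The label $v=(v_\nu,1)$ is special, and $d(v)=\la\rho,\mu-w_0\nu\ra=\la\rho,\mu+\nu\ra$.
For $\ld\in\Z\Phi^\vee$ we have $\Psi_v(m_\ld)=m_{\ld'}$, where
$$\tau\sigma(\ld')=m_\ld v_\nu\tau(0)=m_\ld(w_0\nu)=\ld+\epsilon_\ld\nu .$$
Comparison with \eqref{deep} shows that $\wt(v)=\nu$.
Moreover, $m_\ld$ is fixed by $\Psi_v$ if and only if $\ld^\flat=\nu$.
In that case the faces of the gallery are the vertices $\ld$ and $\tau\sigma(\ld)$.
So the gallery is small if and only if $\ld$ is small.

If $\ld\in\cA_{\mu,\tau}^{\sm}$, then its class in $X_*(T)/\Z\Phi^\vee\cong\Omega$ is fixed by $\sigma$.
As $\Omega$ is abelian, $\Omega^\sigma=\Omega^\theta$.
Hence every $\Omega^\theta$-orbit in $\cA_{\mu,\tau}^{\sm}$ meets $\Z\Phi^\vee$ exactly once.
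By Theorem \ref{least} and Proposition \ref{existence}, the fiber of $\flat$ over any $\nu$ with $\nu^\diamond\le\nu_\tau$ has exactly one element, and this element is given by the stated iteration. \qed

\section{Smallness and Irreducibility}
\label{irreducibility}
For a closed gallery $\gamma=(x_0,\ldots,x_l)$ of type $(J_1,\ldots,J_l)$, set
$$Y(\gamma)=\Bigl\{(g_iI)\in\prod_{i=0}^lIx_iI/I\Bigm| g_{i-1}P_{J_i}=g_iP_{J_i},\ g_lI=\theta(g_0)I\Bigr\}.$$
The group $I^\theta$ acts on this variety by left multiplication.

\begin{theo}
\label{irreducible}
The variety $Y(\gamma)$ is non-empty of dimension $d(\gamma)$.
If $\gamma$ is small, then $Y(\gamma)$ is irreducible.
\end{theo}

Passing to the adjoint group changes $Y(\gamma)$ by a homeomorphism.
So we assume in this section that $G$ is adjoint.

\subsection{Lang Covers}
\label{Lang}
Let $I_r$ ($r>0$) be the Moy-Prasad filtration of $I$ at $e$, and let $\fg_r=I_r/I_{r+}$.
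We have $I=T(k)\ltimes I_{0+}$.
If $r\in\Z$, then $\fg_r=\Lie T_k$.
Otherwise $\fg_r=\bigoplus_{a(e)=r}\fg_a$, where the line $\fg_a$ is the image of $u_a$.
The action of $\theta$ on $\fg_r$ is $q$-semilinear.
For an affine root $b$, let $[b]$ be its $\theta$-orbit, and if $b$ is positive set $\fg_{[b]}=\bigoplus_{a\in[b]}\fg_a$.

Let $H$ be a connected pro-algebraic group with Frobenius endomorphism $\theta$.
Assertions about dimensions and components of pro-algebraic objects are to be read in sufficiently large finite-dimensional quotients.
The Lang map $h\mapsto h^{-1}\theta(h)$ is a pro-\'etale $H^\theta$-torsor.
Let $f\colon(Z,z)\to(H,1)$ be a pointed morphism, where $Z$ is a smooth connected variety or a connected pro-algebraic group.
The pull-back of the torsor to $Z$ has a monodromy group $\Gamma(f)\subset H^\theta$.
It is closed, and it is the stabilizer of the component through $(z,1)$.
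The following properties are immediate.
\begin{enumerate}[(M1)]
\item $\Gamma(f\circ f')\subset\Gamma(f)$ for every pointed morphism $f'$.
\item $\Gamma(\psi\circ f)=\psi(\Gamma(f))$ for every $\theta$-equivariant homomorphism $\psi\colon H\to H'$.
\item $\Gamma(\mathrm{id}_H)=H^\theta$.
\end{enumerate}
If $f$ is the product map $R_1\times\cdots\times R_n\to H$ of connected subgroups, then the pull-back is
$$\tilde Y(H;R_\bullet)=\{(h_0,\ldots,h_n)\in H^{n+1}\mid h_{i-1}^{-1}h_i\in R_i,\ h_n=\theta(h_0)\}.$$

\begin{lemm}
\label{root}
For a positive affine root $b$, the group $\Gamma(u_b)\subset I_{b(e)}$ maps onto $\fg_{[b]}^\theta$.
\end{lemm}
\begin{proof}
By (M2), it suffices to show that $\{y\in\fg_{[b]}\mid\theta(y)-y\in\fg_b\}$ is connected.
The equations express all components of $y$ in terms of $y_b$, which is arbitrary.
So this variety is an affine line.
\end{proof}

Set $Q_i=I\cap x_iP_{J_i}x_i^{-1}$ and $H_i=I\cap x_iIx_i^{-1}$.
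These groups are connected, and $\dim Q_i/H_i=\ell(v_i)$.
The group $Q_i$ contains $T(\cO)$, and it contains the image of $u_a$ if $a$ is a positive affine root that is non-negative on $F_i$.
The map
\begin{equation}\label{cover}
\tilde Y(I;Q_\bullet)\to Y(\gamma),\qquad (h_i)\mapsto(h_ix_iI)
\end{equation}
is surjective with fibers isomorphic to $H_0\times\cdots\times H_{l-1}$.
Indeed, given a point of $Y(\gamma)$, any choice of $h_0,\ldots,h_{l-1}\in I$ with $g_iI=h_ix_iI$ defines a preimage.
Since $H_l=\theta(H_0)$, we see that $Y(\gamma)$ is non-empty of dimension $\sum_{i=1}^l\dim Q_i/H_i=d(\gamma)$.

\subsection{A Reflection Argument}
If $\gamma$ is small, then the groups $Q_i$ contain a simple root subgroup from each orbit.
For $q=2,3$, commutators do not always produce the remaining root subgroups from these.
We use reflections instead.

Let $a_1,\ldots,a_n$ be representatives of the orbits in $\Pi$, in any order, and define
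$$f_0\colon(T_k\times\mathbb A^1)^n\to I,\qquad (t_i,c_i)_i\mapsto t_1u_{a_1}(c_1)\cdots t_nu_{a_n}(c_n).$$

\begin{prop}
\label{reflection}
Let $b$ be an affine root with $0<b(e)<1$ such that the function $\sum_{a\in[b]}a$ is not constant.
Then the image of $\Gamma(f_0)\cap I_{b(e)}$ in $\fg_{b(e)}$ contains $\fg_{[b]}^\theta$.
\end{prop}
\begin{proof}
{\it Step 1: reduction to equal characteristic.}
By (M2), the assertion involves only the quotient $I/I_1$.
This is the semi-direct product of $B^-_k$ and $\Lie G_k/\Lie B^-_k$, where $B^-$ is the opposite Borel subgroup.
It is generated by $T(k)$ and the $u_a(c)$ with $0<a(e)<1$.
Write the lift of $\tau$ as $\vp^\eta\dot w$ with $\dot w\in N_G(T)(\cO)$.
The action of $\theta$ on these generators depends only on $G_{\mathbb F_q}$, on $\eta$ and on the reduction of $\dot w$.
So we may assume that $F=\mathbb F_q((\vp))$, that $G$ is defined over $\mathbb F_q$ and that $\dot w\in G(k)$.
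Then the sets $U_a=u_a(k)$ are subgroups, and $\theta$ permutes them.
The morphism $f_0$ is the product map of the groups $T_kU_{a_i}$.

{\it Step 2: enlarging the cover.}
Let $O$ be a spherical orbit, with representative $a_j$.
The group $M_O$ generated by $T_k$ and the $U_{\pm a}$, $a\in O$, is a $\theta$-stable Levi factor of $P_O$.
We claim that there is a subgroup $\Gamma_O\subset P_O^\theta$ with
\begin{equation}\label{claim}
\Gamma_O\cap I=\Gamma(f_0)\qquad\text{and}\qquad M_O^\theta\subset\Gamma_O .
\end{equation}

Let $N$ be generated by the $U_{-a}$, $a\in O$.
Then $T_kN$ is the Borel subgroup of $M_O$ opposite to $M_O\cap I$.
Let $R_i$ be generated by $T_kN$ and $U_{a_i}$.
Thus $R_j$ is a parabolic subgroup of $M_O$ of semisimple rank one.
For $i\ne j$ and $a\in O$, no combination of $a_i$ and $-a$ with positive integer coefficients is an affine root or a constant.
So $U_{a_i}$ commutes with $N$, and $R_i=T_kU_{a_i}N$.
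In both cases $R_i$ is a connected algebraic group and $R_i\cap I=T_kU_{a_i}$.
We let $\Gamma_O$ be the monodromy group of the product map $\prod_iR_i\to P_O$.

Multiplication $I\times N\to P_O$ is an open immersion.
Consider the open subset of $\tilde Y(P_O;R_\bullet)$ on which every $h_i$ has the form $y_in_i$ with $y_i\in I$ and $n_i\in N$.
Since $N\subset R_i$, the condition $h_{i-1}^{-1}h_i\in R_i$ becomes $y_{i-1}^{-1}y_i\in R_i\cap I$.
So this open subset is $\tilde Y(I;R_\bullet\cap I)\times N^n$.
The components of $\tilde Y(P_O;R_\bullet)$ are smooth, hence irreducible.
Therefore the component through the identity meets the open subset in exactly one of its components.
This proves $\Gamma_O\cap I=\Gamma(f_0)$.

By (M1)--(M3), $\Gamma_O$ contains $(T_kN)^\theta$ and $\Gamma(u_{a_j})$.
The latter lies in the unipotent radical of $M_O\cap I$, and it is non-trivial by Lemma \ref{root}.
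Since $W_O^\theta=\{1,w_O\}$, the Bruhat decomposition shows that $(T_kN)^\theta$ is a maximal subgroup of $M_O^\theta$.
This proves \eqref{claim}.

{\it Step 3: moving $b$.}
By the assumption on $b$, there is a translation $u\in W_a^\theta$ such that $\sum_{a\in[b]}a$ is negative at $ue$.
As $ue$ is fixed by $\theta$, the root $u^{-1}b$ is negative.
Write $u=w_{O_1}w_{O_2}\cdots$, and set $b_0=b$ and $b_i=w_{O_i}b_{i-1}$.
Let $m$ be the first index for which $b_m$ is negative.
For $i<m$, let $E_i\subset I$ be the group generated by the $U_a$ with $a\in[b_i]$.

The root $b_{m-1}$ belongs to the root system spanned by $O_m$.
So $E_{m-1}\subset M_{O_m}\cap I$, and \eqref{claim} gives $E_{m-1}^\theta\subset\Gamma(f_0)$.
A lift of $w_{O_i}$ to $M_{O_i}^\theta$ conjugates $E_i^\theta$ to $E_{i-1}^\theta$.
Hence $E_i^\theta\subset\Gamma(f_0)$ implies $E_{i-1}^\theta\subset\Gamma_{O_i}\cap I=\Gamma(f_0)$.
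By induction, $\Gamma(u_b)\subset E_0^\theta\subset\Gamma(f_0)$.
We conclude by Lemma \ref{root}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{irreducible}]
Let $\gamma$ be small, and let $\Gamma$ be the monodromy group of the product map $\prod_iQ_i\to I$.
By \eqref{cover}, it suffices to show that $\Gamma=I^\theta$.
The group $\Gamma$ is closed, and it contains $T(\cO)^\theta$ because $T(\cO)\subset Q_1$.
So it suffices to show that $\Gamma\cap I_r$ maps onto $\fg_r^\theta$ for all $r\notin\Z$.

Suppose first that $r<1$, and let $b(e)=r$.
We show that the image contains $\fg_{[b]}^\theta$.
If $\sum_{a\in[b]}a$ is constant, then it is positive, so some $a\in[b]$ is positive on $F_1$.
Then $\Gamma(u_a)\subset\Gamma$, and Lemma \ref{root} applies.
For the other case, choose in each orbit a root that is non-negative on some face $F_i$, and order these roots so that the indices $i$ weakly increase.
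The corresponding morphism $f_0$ factors through $\prod_iQ_i$.
Then $\Gamma(f_0)\subset\Gamma$, and Proposition \ref{reflection} applies.

Now let $r>1$ and $m=\lfloor r\rfloor$.
The commutator induces a $\theta$-equivariant $k$-bilinear map $\fg_m\times\fg_{r-m}\to\fg_r$.
On $\Lie T_k\times\fg_{(\alpha,n)}$ it is given by the differential of $\alpha$, which is non-zero because $G$ is adjoint.
So its image spans $\fg_r$, and therefore the commutators of $\fg_m^\theta$ and $\fg_{r-m}^\theta$ generate $\fg_r^\theta$.
We already know that both $\fg_m^\theta$ and $\fg_{r-m}^\theta$ lift to $\Gamma$.
This completes the proof.
\end{proof}

\section{The $\J$-stratification}
\label{stratification}

\subsection{The Open Stratum of a Schubert Cell}
Let $J$ be spherical.
The $\J$-strata of $G(L)/P_J$ are the fibers of $g\mapsto(\inv(j,g)W_J)_{j\in\J}$.
By G\"ortz's finiteness theorem \cite[Theorem 2.10]{Go}, they are locally closed, and only finitely many of them meet a given quasi-compact subset (see also \cite[\S2.4]{Sh2}).
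For $x\in\tW$, set
$$U^J_x=\{gP_J\mid\inv(j,g)\in(u^{-1}*x)W_J\text{ for all }u\in\tW^\theta,\ j\in I^\theta uI^\theta\}.$$
This is a subset of $IxP_J/P_J$ and depends only on $xW_J$.
The formula with the Demazure product comes from \cite[Proposition 4.3]{Sh1}, and the proof of \cite[Lemma 4.3]{Sh2} shows that it describes the open stratum of the cell.
We need to know that no other stratum in the cell is stable under $I^\theta$.

\begin{lemm}
\label{opposite}
Let $g\in IxI$ and $u\in\tW^\theta$.
There is $j\in I^\theta uI^\theta$ with $\inv(j,g)=u^{-1}*x$.
\end{lemm}
\begin{proof}
The case $u\in\Omega^\theta$ is clear.
By induction on the length, we may assume that $u=w_O$.
By \eqref{gate}, we need a $\theta$-fixed point of $P_O/I$ that is opposite to $p_O(g)$ and is not the base point.

If $O$ has type $A_1^d$, then $P_O/I=(\mathbb P^1)^d$ has $q^d+1$ fixed points.
Each is determined by any one of its coordinates, so at most $d$ of them fail to be opposite to $p_O(g)$.
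It remains to note that $q^d>d$.

If $O$ has type $A_2^d$, set $Q=q^d$.
In each of the $d$ factors, the fixed points correspond to the $Q^3+1$ flags formed by an $\mathbb F_{Q^2}$-point of the Hermitian curve and its tangent line.
A line contains at most $Q+1$ of these points, and dually a point lies on at most $Q+1$ of these tangents.
So at most $2d(Q+1)$ fixed points fail to be opposite to $p_O(g)$.
It remains to note that $Q^3>2d(Q+1)$.
\end{proof}

\begin{prop}
\label{generic}
Let $x\in\tW$ be maximal in $xW_J$.
\begin{enumerate}[(1)]
\item The set $U_x^J$ is the only $I^\theta$-stable stratum in $IxP_J/P_J$.
It is open in this cell, and it meets every non-empty irreducible $I^\theta$-stable constructible subset of the cell.
\item The stabilizer of $U_x^J$ in $\J$ is $P_{\Pi(x)}\cap\J$.
\item If $x,x'\in W_a$ and $U_{x'}^J=jU_x^J$ for some $j\in\J$, then $xW_J=x'W_J$.
\end{enumerate}
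\end{prop}
\begin{proof}
On an $I^\theta$-stable stratum, $\inv(j,g)W_J$ depends only on $I^\theta jI^\theta$.
By Lemma \ref{opposite}, such a stratum in $IxP_J/P_J$ equals $U_x^J$.
Let $Y$ be a non-empty irreducible $I^\theta$-stable constructible subset of the cell.
Exactly one stratum meets $Y$ densely.
This stratum is $I^\theta$-stable, so it is $U_x^J$.
Taking for $Y$ the whole cell shows that $U_x^J$ is dense, and hence open.
This proves (1).

It follows that $j\in\J$ stabilizes $U_x^J$ if and only if it stabilizes the closure of $IxP_J/P_J$.
The stabilizer of this Schubert variety in $G(L)$ is $P_{J'}$, where $J'=\{a\in\Pi\mid s_ax<x\}$.
A $\theta$-fixed element of $P_{J'}$ lies in $\bigcap_nP_{\theta^nJ'}=P_{\Pi(x)}$, which gives (2).

In (3), the element $j$ lies in $IW_aI$ and conjugates $P_{J'}$ to a standard parahoric subgroup.
In a Tits system this forces $j\in P_{J'}$.
So the two Schubert varieties coincide.
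\end{proof}

\begin{prop}
\label{criterion}
Let $\gamma=(x_0,\ldots,x_l)$ be a closed gallery of type $(J_1,\ldots,J_l)$, and let $J\subset J_1$.
The open subset $\{g_0P_J\in U^J_{x_0}\}$ of $Y(\gamma)$ is non-empty if and only if $\gamma$ is small.
\end{prop}
\begin{proof}
If $\gamma$ is small, then the image of $Y(\gamma)$ in $Ix_0P_J/P_J$ is irreducible by Theorem \ref{irreducible}.
It meets $U_{x_0}^J$ by Proposition \ref{generic}.

Otherwise, there is an orbit $O$ whose roots are negative on all faces of $\gamma$.
Then $O$ is spherical, and every $y\in w_Ox_iW_{J_i}$ is minimal in $W_Oy$.
Let $(g_iI)\in Y(\gamma)$.
We have $\inv(p_O(g_{i-1}),g_{i-1})=w_Ox_{i-1}$, and hence $\inv(p_O(g_{i-1}),g_i)\in w_Ox_iW_{J_i}$.
So $p_O(g_i)=p_O(g_{i-1})$ for all $i$, and therefore $p_O(g_0)=p_O(g_l)=\theta(p_O(g_0))$.
By Lang's theorem, $p_O(g_0)=jI$ for some $j\in I^\theta w_OI^\theta$.
Then $\inv(j,g_0)=w_Ox_0$, whereas $w_O*x_0=x_0$.
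Since $w_O$ moves $F_1$, we have $w_Ox_0\notin x_0W_{J_1}$.
Thus $g_0P_J\notin U_{x_0}^J$.
\end{proof}

\subsection{$\J$-strata with Parahoric Stabilizers}
\label{proof A}
\begin{proof}[Proof of Theorem \ref{thm A}]
Since $X_D$ is $\J$-stable, a non-empty stratum of $X_D$ has the same stabilizer as the stratum of $G(L)/P_J$ containing it.
By Proposition \ref{generic}, the standard parahoric strata are the non-empty sets $S_x=U_x^J\cap X_D$, and (3) holds.
If $S_x\ne\emptyset$, then $x\in\Omega^\theta W_a$, because $D\subset W_a\tau$.
Hence every $\J$-orbit of parahoric strata contains some $S_x$ with $x\in W_a$.
By Proposition \ref{generic} (3), it contains only one.

We next work in the affine flag variety.
Let $w=s_1\cdots s_l\tau\in D$.
A point $g_0I\in X_w(\tau)$ extends uniquely to a chain $g_0I,\ldots,g_lI=\theta(g_0)I$ with $\inv(g_{i-1},g_i)=s_i$, and the chain depends algebraically on the point.
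If $g_0\in IxI$, then the positions $\inv(1,g_i)$ form a $w$-gallery with source $x$.
Thus $X_w(\tau)\cap IxI/I$ is the disjoint union of locally closed subsets $Y^\circ(\gamma)$, indexed by these galleries.
Here $Y^\circ(\gamma)$ is the open subset of $Y(\gamma)$ on which $g_{i-1}I\ne g_iI$ for $1\le i\le l$.

Each $Y^\circ(\gamma)$ is non-empty.
Indeed, if $x_i=x_{i-1}$, then $x_is_i<x_i$ and so $Q_i\ne H_i$.
By Lang's theorem, the elements $h_{i-1}^{-1}h_i\in Q_i$ in \eqref{cover} can be prescribed arbitrarily, and we choose them outside $H_i$ for these $i$.
Theorem \ref{irreducible} and Proposition \ref{criterion} now give
$$\tilde S_x:=U_x^\emptyset\cap\bigcup_{w\in D}X_w(\tau)=\bigsqcup_{\gamma\in\cG_D(x)}\bigl(U_x^\emptyset\cap Y^\circ(\gamma)\bigr),$$
where the piece indexed by $\gamma$ is non-empty, locally closed and irreducible of dimension $d(\gamma)$.

Finally, let $\pi\colon G(L)/I\to G(L)/P_J$ be the projection.
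We have $\pi^{-1}(X_D)=\bigcup_{w\in D}X_w(\tau)$.
Since $x$ is maximal in $xW_J$, the set $\tilde S_x$ is open in $\pi^{-1}(S_x)$.
Let $gP_J\in S_x$ and $j\in I^\theta uI^\theta$.
On the dense stratum of the fiber $gP_J/I$, the function $\inv(j,-)$ takes the maximal value in $(u^{-1}*x)W_J$.
This value is $u^{-1}*x$, because $x*w_J=x$.
So $\tilde S_x$ is dense in every fiber of the $P_J/I$-bundle $\pi^{-1}(S_x)\to S_x$.
The irreducible components of $S_x$ and $\tilde S_x$ therefore correspond, and their dimensions differ by $\ell(w_J)$.
This proves (1) and (2).
Part (4) follows from Theorem \ref{least}.
\end{proof}

\subsection{The Minuscule Case}
\label{minuscule}
We finish the proof of Theorem \ref{thm B}, in the notation of \S\ref{flat}.
As $K\vp^\mu K=K\tau K$, a point $gK$ lies in $X_\mu(\tau)$ if and only if $gK\cap\theta(gK)\ne\emptyset$.
Suppose that this holds and that $g\in I\vp^\ld K$ with $\ld\in\Z\Phi^\vee$.
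Then $m_\ld W_0\cap\theta(m_\ld W_0)$ is non-empty.
So $\nu=\ld^\flat$ lies in $W_0\mu$, and this intersection is the coset $m_\ld v_\nu(W_0\cap\theta W_0)$.

There is a unique point $g_0I\in gK/I$ in position $m_\ld$.
Likewise, $gK\cap\theta(gK)$ is a coset of $P_{\Pi_0\cap\theta\Pi_0}$, so it contains a unique $g_1I$ in the minimal position $m_\ld v_\nu$.
Hence $Y(\gamma)\to X_\mu(\tau)\cap I\vp^\ld K/K$ is bijective, where $\gamma$ has source $m_\ld$ and label $(v_\nu,1)$.
By \S\ref{flat}, $d(\gamma)=\la\rho,\mu+\nu\ra$, and $\gamma$ is small if and only if $\ld$ is.
The remaining assertions now follow from Theorem \ref{irreducible}, Proposition \ref{criterion} and Theorem \ref{thm A} (1). \qed

\section{The Numerical Identity}
\label{numerical}
Let $\mu$ be dominant with $\vp^\mu\in W_a\tau$.
Let $\Gr_{\le\mu}$ be the closure of $K\vp^\mu K/K$, so that $X_{\le\mu}(\tau)=\{gK\mid g^{-1}\tau\sigma(g)K\in\Gr_{\le\mu}\}$.
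By Theorem \ref{thm A}, the set of cells containing a standard parahoric stratum does not depend on $F$.
In this section we therefore take $F=\mathbb F_q((\vp))$.

\subsection{The Multiplicities}
Let $\IC_\mu$ be the $\ell$-adic intersection complex of $\Gr_{\le\mu}$, normalized to lie in degree $0$ on the open orbit.
For a complex $\cF$ and a subvariety $Z$ of $G(L)/K$, set
$$P(Z,\cF)=\sum_i\dim H^i_c(Z,\cF)\,t^{i/2}.$$

For an orbit $O$, let $\chi_O\colon I_{0+}\to\mathbb G_a$ be the homomorphism that sends $u_a(c)$ to $c$ for $a\in O$ and is trivial on $T(\cO)\cap I_{0+}$ and on the other positive affine root subgroups.
For $\ld\in\Z\Phi^\vee$, let $N(\ld)$ be the set of orbits all of whose roots are negative at $\ld$, or equivalently at $\tau\sigma(\ld)$.
If $O\in N(\ld)$, then $\chi_O$ vanishes on the stabilizer of $\vp^{\tau\sigma(\ld)}K$.
So it defines a function on the $I$-orbit of this point.
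Set
\begin{gather*}
Z_\ld=\{m_\ld^{-1}h\vp^{\tau\sigma(\ld)}K\mid h\in I_{0+},\ \chi_O(h)=1\text{ for all }O\in N(\ld)\},\\
p_{\mu,\ld}(t)=t^{\sharp N(\ld)}P(Z_\ld,\IC_\mu).
\end{gather*}

Choose a reduced expression $\vp^\mu=s_{a_2}\cdots s_{a_{l-1}}\tau$.
From now on, all galleries have the type
$$(J_1,\ldots,J_l)=(\Pi_0,\{a_2\},\ldots,\{a_{l-1}\},\theta\Pi_0).$$
Let $\cZ$ be the smooth projective variety of chains $(g_1I,\ldots,g_{l-1}I)$ with $g_{i-1}P_{J_i}=g_iP_{J_i}$, where $g_0=1$.
The morphism $\pi\colon\cZ\to\Gr_{\le\mu}$, $(g_iI)\mapsto g_{l-1}\tau K$, is surjective and $K$-equivariant.
Set $\mathcal E=R\pi_*\overline{\mathbb Q}_\ell$.
Let $U^-$ be the unipotent radical of $B^-$, and set $M_\nu=U^-(L)\vp^{w_0\nu}K/K$.

\begin{lemm}
\label{count}
We have
$$t^{\sharp N(\ld)}P(Z_\ld,\mathcal E)=\sum_\gamma t^{d(\gamma)},\qquad P(M_\nu,\mathcal E)=\sum_vt^{d(v)},$$
where $\gamma$ runs through the small galleries with source $m_\ld$, and $v$ runs through the special labels of weight $\nu$.
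Moreover, $Z_\ld$ meets $\Gr_{\le\mu}$ if and only if such a $\gamma$ exists.
\end{lemm}
\begin{proof}
Fix $x_0=m_\ld$.
For a special label $v$, let $(x_i)$ be the gallery with source $x_0$ and label $v$.
Let $\cZ_v\subset\cZ$ be defined by the conditions $x_0g_i\in Ix_iI$.
Let $A_i$ be the set of the $\ell(v_i)$ positive affine roots that vanish on $F_i$ and are negative on $x_i\fa$.
Then $\cZ_v$ is an affine space of dimension $d(v)$, with coordinates $c_{i,a}$ given by
$$x_0g_iI=q_1\cdots q_ix_iI,\qquad q_i=\prod_{a\in A_i}u_a(c_{i,a}).$$
These cells pave $\cZ$, and on $\cZ_v$ we have $x_0\pi(g_\bullet)=q_1\cdots q_{l-1}x_l\tau K$.

This point lies in $I\vp^{\tau\sigma(\ld)}K/K$ if and only if the gallery is closed.
Note also that every closed gallery with source $m_\ld$ has a special label.
For a closed gallery, $\cZ_v\cap\pi^{-1}(Z_\ld)$ is defined by the equations
$$\sum_i\sum_{a\in A_i\cap O}c_{i,a}=1\qquad(O\in N(\ld)),$$
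which involve disjoint sets of variables.
Let $O\in N(\ld)$.
We claim that $O$ meets some $A_i$ if and only if some $a\in O$ is non-negative on a face.
One direction is clear.
For the other, take the last face $F_i$ on which $a$ is non-negative.
Then $i<l$, and $a$ is negative on $F_{i+1}$, hence on $x_i\fa$.
So $a\in A_i$.

An orbit outside $N(\ld)$ always contains a root that is non-negative on $F_1=\{\ld\}$.
Therefore $\cZ_v\cap\pi^{-1}(Z_\ld)$ is an affine space of dimension $d(v)-\sharp N(\ld)$ if the gallery is small, and it is empty otherwise.
This proves the last assertion and, by proper base change, the first formula.

For the second formula, choose $x_0$ with $x_0^{-1}e$ deep in the dominant chamber.
Then $x_0^{-1}Ix_0$ contains any prescribed bounded subgroup of $U^-(L)$.
So $M_\nu\cap\Gr_{\le\mu}$ is contained in the $x_0^{-1}Ix_0$-orbit of $\vp^{w_0\nu}K$, for all $\nu$.
Both families of orbits partition $G(L)/K$, so they induce the same partition of $\Gr_{\le\mu}$.
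By \eqref{deep}, $\pi^{-1}(M_\nu)$ is the union of the cells $\cZ_v$ with $\wt(v)=\nu$.
\end{proof}

\subsection{Proof of Theorem \ref{thm C}}
A point $gK$ lies in $X_{\le\mu}(\tau)$ if and only if $g^{-1}\theta(g)\in P_{J_1}\cdots P_{J_l}$.
Hence $X_{\le\mu}(\tau)\cap I\vp^\ld K/K$ is the union of the images of the $Y(\gamma)$, where $\gamma$ is closed with source $m_\ld$.
By Proposition \ref{criterion} and Lemma \ref{count}, it contains a standard parahoric stratum if and only if $Z_\ld$ meets $\Gr_{\le\mu}$.

If $Z_\ld$ does not meet $\Gr_{\le\mu}$, then $p_{\mu,\ld}=0$.
If it does, then the intersection has a point over some large finite field.
The trace of Frobenius on the stalk of $\IC_\mu$ at any such point is a value of a Kazhdan-Lusztig polynomial, and it is positive \cite{KL}.
By the Grothendieck trace formula, $p_{\mu,\ld}\ne0$.
This proves the first assertion.

Next consider the identity
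\begin{equation}\label{identity}
\sum_{\ld\in\Z\Phi^\vee}t^{\sharp N(\ld)}P(Z_\ld,\cF)=\sum_{\nu^\diamond\le\nu_\tau}P(M_\nu,\cF).
\end{equation}
It holds for $\cF=\mathcal E$ by Lemma \ref{count}, Theorem \ref{least} and Proposition \ref{existence}.
By the decomposition theorem, $\mathcal E$ is a direct sum of shifts of complexes $\IC_{\mu'}$ with $\Gr_{\le\mu'}\subset\Gr_{\le\mu}$, and $\IC_\mu$ occurs.
In particular, the sums are finite for each summand.
Both sides of \eqref{identity} are additive in $\cF$, and a shift multiplies them by the same power of $t^{1/2}$.
By induction on $\dim\Gr_{\le\mu}$, the identity holds for $\cF=\IC_\mu$.

By \cite{MV,NP}, $H^i_c(M_\nu,\IC_\mu)$ vanishes unless $i=2\la\rho,\mu+\nu\ra$, and in this degree it has dimension $\dim V_\mu(w_0\nu)=\dim V_\mu(\nu)$.
This gives the formula of the theorem.
Since all coefficients are non-negative, it also shows that $p_{\mu,\ld}\in\Z_{\ge0}[t]$.
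Setting $t=1$ and using Theorem \ref{thm A} (1), we obtain the inequality.
It is an equality for minuscule $\mu$ by Theorem \ref{thm B}.
Finally, $Z_0$ is the point $\tau K$, so $p_{\mu,0}(1)$ is the total dimension of the stalk of $\IC_\mu$ there.
By \cite{Lu}, this is $\dim V_\mu(\tau(0))$.
If it exceeds $1$, then the inequality is strict. \qed

\end{document}
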